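\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cO{\mathcal O}\def\fo{\mathfrak o}
\def\sG{\mathscr G}\def\sS{\mathscr S}\def\sT{\mathscr T}\def\sY{\mathscr Y}\def\sZ{\mathscr Z}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{#1}\par\nobreak\medskip}

\begin{document}
\title[A short proof of unramified descent]{A short proof of unramified descent in Bruhat-Tits theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a Henselian discretely valued field $k$ with arbitrary residue field. We give a short proof that the Galois-fixed points in the building of $G$ over the maximal unramified extension of $k$ form a thick affine building, whose apartments correspond to the maximal $k$-split tori. The building axioms, thickness included, are deduced by Euclidean geometry from a single construction, the lifting of maximal tori. The proof uses neither pseudo-parabolic subgroups of special fibers nor Bruhat-Tits theory for Levi subgroups.
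\end{abstract}
\maketitle

\head{Introduction.} Let $k$ be a discretely valued field with Henselian valuation ring $\fo$ and residue field $\kappa$, which may be imperfect. Let $K$ be its maximal unramified extension, and $\Gamma={\rm Gal}(K/k)$. Let $G$ be a connected reductive $k$-group with derived group $G'$, and suppose that the building $\cB(G'/K)$ of $G(K)$ and the associated group schemes are given. The theorem of unramified descent says that $\cB:=\cB(G'/K)^{\Gamma}$ is again an affine building. Bruhat and Tits obtained it by descending valuations of root data ([BrT1, \S9], [BrT2, \S5]). Prasad [P1, Thm.\,3.8] gave a direct geometric proof, and his method is followed, for perfect $\kappa$, in [KP, Ch.\,9]. He describes the facets around a point of $\cB$ by the pseudo-parabolic $\kappa$-subgroups of a special fiber, applies to that fiber the relative structure theory of [CGP, App.\,C], and finds the apartments by means of the buildings of Levi subgroups.

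We prove Prasad's theorem in its full generality (Theorem 3.6) without these three tools. Call an apartment of $\cB(G'/K)$ a $k$-apartment if its torus is defined over $k$. By lifting maximal tori we show that any two points of $\cB$ lie in a $k$-apartment, and that the $k$-apartments through a point of $\cB$ intersect in the closure of its facet (Proposition 2.2). Now the fixed set of a $k$-apartment is an affine space of dimension at most $r$, the $k$-rank of $G'$. If it meets an $r$-dimensional facet of $\cB$, it must therefore be the affine span of that facet. This remark turns the first statement into the axiom that two facets lie in an apartment, and the second into thickness. It also shows that suitable isomorphisms between apartments over $K$ restrict to isomorphisms between apartments of $\cB$, even when they are not defined over $k$. So no conjugacy theorem over $\kappa$ is required, and the five hypotheses of [P1, 1.9] are never used. As a complement, we derive the strong transitivity of $G(k)$ from its Bruhat decomposition (Proposition 3.7).

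Several ingredients come from earlier work. The lifting of tori was used in this setting in [BrT2, 5.1.10], and was applied to the group scheme of a segment in [P1, Prop.\,2.6]. Lemma 1.3 is a form of [BrT2, 1.7], and Proposition 2.1 is part of [P1, Prop.\,2.2]; we include their short proofs. Fixed points of the integral points of a split torus, the lifting of tori inside its centralizer, and a comparison of dimensions all occur in Prasad's work on tame descent [P2, 2.2, 2.3, 2.10]. Affine spans of maximal facets go back to [BrT1, 9.2] and [Rou]. That thickness forces apartments to be Coxeter complexes is an idea of Tits [T, \S3], and a purely combinatorial theory of descent is developed in [MPW]. What we add is Proposition 2.2(ii), and the observation that with it these ingredients make the structure theory of the special fibers unnecessary.

\sect{1. Preliminaries}

We write $\omega$ for the valuation, $\pi$ for a uniformizer of $k$, and $\cO$ for the valuation ring of $K$. The residue field $\kappa_s$ of $\cO$ is separably closed. By Hensel's lemma, every rational point of the special fiber of a smooth scheme over $\fo$ or $\cO$ lifts to an integral point. Over $\kappa_s$ these rational points are Zariski-dense in the special fiber.

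For a torus $R$ in $G$ or $G_K$, let $R'$ be its largest subtorus lying in the derived group. If $R$ is split, put $V(R')=\mathbb R\otimes{\rm X}_*(R')$. Let $G(K)^{\natural}$ be the group of elements of $G(K)$ at which all $K$-rational characters of $G$ take values in $\cO^{\times}$.

\head{1.1. The hypotheses over $K$.} Put $X=\cB(G'/K)$. We use only the following part of the standing assumptions of [P1, 1.8, 1.13]. These assumptions hold if $G_K$ is quasi-split [BrT2, \S4], in particular if $\kappa$ is perfect.

\smallskip
(a) $X$ is an affine building on which $G(K)$ acts by polysimplicial isometries. Thus $X$ is a complete CAT(0) space, and any two points lie in an apartment. Each apartment is a closed convex Euclidean subspace and a union of facets. These facets are bounded, and are the cells cut out by a locally finite family of hyperplanes, the walls. There is a $G(K)$-equivariant bijection $T\mapsto A_T$ from the maximal $K$-split tori of $G_K$ to the apartments. The apartment $A_T$ is an affine space under $V(T')$, and for $\lambda\in{\rm X}_*(T')$ and $c\in K^{\times}$ the element $\lambda(c)$ acts on it as the translation by $-\omega(c)\lambda$.

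\smallskip
(b) For each nonempty bounded subset $\Omega$ of an apartment there is a smooth affine $\cO$-group scheme $\sG_{\Omega}$, with generic fiber $G_K$, such that $\sG_{\Omega}(\cO)$ is the pointwise stabilizer of $\Omega$ in $G(K)^{\natural}$. Its neutral component $\sG^{\circ}_{\Omega}$ is also affine. If $\Omega\subset A_T$, then $T$ extends to a closed torus of $\sG^{\circ}_{\Omega}$ which is a maximal torus in the special fiber.

\smallskip
(c) If $x$ lies in the facet $F$, the set of fixed points of $\sG^{\circ}_x(\cO)$ in $X$ is $\overline F$.

\smallskip
(d) $\Gamma$ acts on $X$ by polysimplicial isometries, with finite orbits, and $\gamma(gx)=\gamma(g)\gamma(x)$ for $g\in G(K)$. If $T$ is defined over $k$, then $A_T$ is $\Gamma$-stable.

\head{1.2. Results on tori.} We quote three general facts.

\smallskip
(i) Let $H$ be a smooth connected affine $\kappa$-group. Its maximal $\kappa$-tori remain maximal over the algebraic closure [Bo, 18.2]. The subgroup $H_t$ generated by its $\kappa$-tori is normal, and $H/H_t$ is unipotent [CGP, Prop.\,A.2.11]. The centralizer of a maximal torus maps onto every unipotent quotient [Bo, 11.14]. Hence \emph{$H$ is generated by the centralizers of its maximal $\kappa$-tori}. This holds over every field, finite or not.

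\smallskip
(ii) Let $\sG$ be a smooth affine group scheme over $\fo$ or $\cO$. The centralizer of a homomorphism from a torus into $\sG$, and the transporter between two closed tori of $\sG$, are smooth closed subschemes ([CGP, Prop.\,A.8.10], [C, Prop.\,2.1.2]). The subgroups of multiplicative type of $\sG$ are closed and are parametrized by a smooth scheme [SGA3, IX, 2.5 and XI, 4.1]. So, by Hensel's lemma, \emph{every torus of the special fiber lifts to a closed torus of $\sG$}.

\smallskip
(iii) The maximal $k$-split tori of a connected reductive $k$-group are conjugate under its $k$-points [Bo, 20.9].

\head{Lemma 1.3.} {\em Let $\sY$ and $\sY_1$ be smooth affine $\cO$-schemes, and let $E\subset\sY(\cO)$ have dense image in the special fiber of $\sY$. A morphism between the generic fibers that takes $E$ into $\sY_1(\cO)$ extends to a morphism $\sY\to\sY_1$.}

\begin{proof}
Let $f$ be the pull-back of an element of $\cO[\sY_1]$, and let $n\geqslant0$ be minimal with $\pi^nf\in\cO[\sY]$. If $n>0$, the reduction of $\pi^nf$ is a nonzero function on a reduced scheme which vanishes on a dense subset. This is impossible, so $f\in\cO[\sY]$.
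\end{proof}

\head{1.4. Group schemes over $\fo$.} By the lemma, $\cO[\sG_{\Omega}]$ consists of the functions in $K[G]$ which are integral on $\sG_{\Omega}(\cO)$. If $\Omega\subset\cB$, this ring is $\Gamma$-stable. Galois descent [BLR, \S6.2, Ex.\,B] then makes $\sG_{\Omega}$ and $\sG^{\circ}_{\Omega}$ smooth affine $\fo$-group schemes with generic fiber $G$, and we regard them as such.

For a $k$-split torus $S$ of $G$, let $\sS$ be the split $\fo$-torus with generic fiber $S$. The group $\sS(\cO)$ lies in $G(K)^{\natural}$, is $\Gamma$-stable, and is Zariski-dense in $S$. Let $X_S$ be the union of the apartments $A_T$ with $T\supset S_K$; this is the subset of $X$ denoted by $\cB(Z'(S)/K)$ in [P1]. By 1.1(b), $\sS(\cO)$ fixes $X_S$ pointwise.

\head{1.5. $k$-apartments.} Let $A=A_T$ be a \emph{$k$-apartment}, that is, let $T$ be defined over $k$, and let $S$ be the maximal $k$-split subtorus of $T$. As in [P1], $A$ is called \emph{special} if $S$ is a maximal $k$-split torus of $G$. Since $S$ is the almost direct product of $S'$ and the maximal central $k$-split torus of $G$, this means that $S'$ is a maximal $k$-split torus of $G'$.

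The group $\Gamma$ acts affinely on $A$ and fixes the barycenter of each orbit. An element $\gamma$ conjugates the translation $\lambda(\pi)$ to $(\gamma\lambda)(\pi)$, so its linear part is its natural action on $V(T'_K)$. Hence $A^{\Gamma}=A\cap\cB$ is an affine space under $V(T'_K)^{\Gamma}=V(S')$, on which $S'(k)$ acts by a lattice of translations. With 1.2(iii), this gives:

\smallskip
(i) $A^{\Gamma}$ is the convex hull of $S'(k)x$, for each $x\in A^{\Gamma}$;

(ii) $\dim A^{\Gamma}\leqslant r$, with equality if and only if $A$ is special.

\head{1.6. The axioms.} To show that $\cB$ is a thick affine building we have to verify the following conditions, for the facets and apartments defined in 3.1 (cf.\,[T, 3.1]).

\smallskip
(B1) Each facet of codimension $1$ is a face of three or more chambers.

(B2) Each apartment is an affine Coxeter complex, and so a thin chamber complex.

(B3) Every pair of facets is contained in an apartment.

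(B4) Two apartments containing the same pair of facets are isomorphic by a map which is the identity on both facets.

\sect{2. Three basic propositions}

\head{Proposition 2.1.} {\em Let $\Omega$ be a nonempty bounded subset of an apartment $A$ of $X$. Let $\sT$ be a closed $\cO$-torus of $\sG^{\circ}_{\Omega}$ which is maximal in the special fiber. Then its generic fiber $T$ is a maximal $K$-split torus, and $A_T=gA$ for some $g\in\sG^{\circ}_{\Omega}(\cO)$. In particular $\Omega\subset A_T$, and $\sG^{\circ}_{\Omega}(\cO)$ is transitive on the apartments containing $\Omega$.}

\begin{proof}
Let $\sT_0$ be the torus attached to $A$ by 1.1(b). The transporter from $\sT_0$ to $\sT$ is smooth. Its special fiber is nonempty, because maximal tori are conjugate over an algebraically closed field. So it has an $\cO$-point $g$. By 1.1(b), every apartment containing $\Omega$ arises from some $\sT$.
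\end{proof}

\head{Proposition 2.2.} {\em {\rm(i)} Any two points $x,y$ of $\cB$ lie in a $k$-apartment $A_T$. If $S$ is a $k$-split torus such that $\sS(\cO)$ fixes $x$ and $y$, we can take $T\supset S$.

{\rm(ii)} Let $F$ be the facet of $X$ containing a point $x$ of $\cB$. The intersection of the $k$-apartments through $x$ is $\overline F$.}

\begin{proof}
(i) The first assertion is the case $S=1$ of the second. Put $\Omega=\{x,y\}$. By Lemma 1.3, the inclusion $S\to G$ extends to a homomorphism $\sS\to\sG_{\Omega}$ over $\cO$. This is $\Gamma$-equivariant, hence defined over $\fo$, and it lands in $\sG^{\circ}_{\Omega}$. In the special fiber of $\sG^{\circ}_{\Omega}$, choose a maximal $\kappa$-torus containing the image of $\sS$. By 1.2(ii) it lifts to a closed $\fo$-torus of the centralizer of $\sS$ in $\sG^{\circ}_{\Omega}$. Let $T$ be the generic fiber of the lift. By Proposition 2.1, $A_T$ is a $k$-apartment containing $\Omega$. The split torus $S_K$ commutes with the maximal split torus $T_K$, so $S\subset T$.

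(ii) Every apartment through $x$ contains $\overline F$. Conversely, let $z$ lie in every $k$-apartment through $x$, and let $E$ be its stabilizer in $\sG^{\circ}_x(\cO)$. Let $H$ be the special fiber of $\sG^{\circ}_x$. Lift any maximal $\kappa$-torus $\sT_\kappa$ of $H$ to a closed $\fo$-torus $\sT$ of $\sG^{\circ}_x$, with generic fiber $T$ and centralizer $\sZ$. Then $A_T$ is a $k$-apartment through $x$, so $z\in A_T$. An element of $\sZ(\cO)$ fixes $x$ and commutes with $T(K)$. It therefore fixes each point of $T(K)x$, and hence of its convex hull $A_T$. Thus $\sZ(\cO)\subset E$.

As $\sZ$ is smooth, the image of $E$ in $H(\kappa_s)$ contains all $\kappa_s$-points of the centralizer of $\sT_{\kappa}$. These centralizers generate $H$ by 1.2(i), so the image of $E$ is dense. By Lemma 1.3, the identity of $G_K$ extends to a morphism $\sG^{\circ}_x\to\sG_z$ over $\cO$. So $\sG^{\circ}_x(\cO)$ fixes $z$, and $z\in\overline F$ by 1.1(c).
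\end{proof}

\head{Proposition 2.3.} {\em Let $S$ be a maximal $k$-split torus of $G$, and put $\cA_S=X_S^{\Gamma}$. There is a $k$-apartment $A_T$ with $T\supset S$, and every such apartment satisfies $A_T^{\Gamma}=\cA_S$. Moreover, $\cA_S$ determines $S$.}

\begin{proof}
Let $Y\supset\cA_S$ be the set of points of $X$ fixed by $\Gamma\ltimes\sS(\cO)$. The orbit under this group of a point of $X_S$ is its $\Gamma$-orbit, which is finite. So $Y$ contains a point $x$, by the Bruhat-Tits fixed point theorem [BrT1, 3.2.4]. For any $y\in Y$, Proposition 2.2(i) gives a $k$-apartment $A_T$ through $x$ and $y$ with $T\supset S$. By 1.5(i), $y$ lies in the convex hull of $S'(k)x$. This is true for all $x,y\in Y$. Given any $k$-apartment $A_T$ with $T\supset S$, we may take $x\in A_T^{\Gamma}$, and we get $Y\subset A_T^{\Gamma}\subset\cA_S\subset Y$.

Suppose that $\cA_{S_1}=\cA_S$, and let $g\in\sS_1(\cO)$. Then $g$ fixes $\cA_S$ pointwise, so all its $S(k)$-conjugates lie in $\sG_x(\cO)$. For $\lambda\in{\rm X}_*(S)$ and $f\in\cO[\sG_x]$, the Laurent polynomial $c\mapsto f(\lambda(c)g\lambda(c)^{-1})$ is thus bounded on $k^{\times}$, hence constant. So $g$ centralizes $S$. By density $S_1$ centralizes $S$, and by maximality $S_1=S$.
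\end{proof}

\sect{3. Main results}

\head{3.1. Facets and apartments of $\cB$.} Following [P1], a facet $F$ of $X$ which meets $\cB$ is a \emph{$k$-facet}, and a $k$-facet which is maximal for the face relation is a \emph{$k$-chamber}. The \emph{facets} of $\cB$ are the sets $F\cap\cB$, for $k$-facets $F$. As $\cB$ is closed and convex, the closure of $F\cap\cB$ is $\overline F\cap\cB$. So $F\mapsto F\cap\cB$ respects the face relation in both directions. The \emph{apartments} of $\cB$ are the sets $A^{\Gamma}$, for special $k$-apartments $A$. By Proposition 2.3 they are exactly the sets $\cA_S$.

For any $k$-apartment $A$, the space $A^{\Gamma}$ is a union of facets of $\cB$. They are the cells of a locally finite family of hyperplanes, namely the traces on $A^{\Gamma}$ of those walls of $A$ that meet $A^{\Gamma}$ without containing it. By Proposition 2.2(i) and 1.5(ii), every facet of $\cB$ is therefore a bounded, relatively open, convex polytope of dimension at most $r$. We call it a \emph{chamber} if its dimension is $r$, and a \emph{panel} if its dimension is $r-1$. Within an apartment, each facet is a face of a chamber, and each panel is a face of exactly two chambers.

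A $k$-apartment that meets a facet of $\cB$ contains it. So 1.5(ii) gives the remark on which the rest of the proof depends:

\smallskip
$(*)$ \emph{If a $k$-apartment $A$ meets a chamber $\cC$ of $\cB$, then $A$ is special, and $A^{\Gamma}$ is the affine span of $\cC$ in $A$.}

\head{Proposition 3.2.} {\em Any two facets $\cF_1,\cF_2$ of $\cB$ are contained in an apartment of $\cB$.}

\begin{proof}
If one of them is a chamber, this follows from Proposition 2.2(i) and $(*)$. Chambers exist, since apartments do. Hence $\cF_1$ lies in an apartment, and so is a face of a chamber $\cC$. An apartment containing $\cC$ and $\cF_2$ also contains $\cF_1$.
\end{proof}

\head{Proposition 3.3.} {\em Let $\cA_1$ and $\cA_2$ be apartments of $\cB$, both containing the facets $\cF_1$ and $\cF_2$. There is an isometry of $\cA_1$ onto $\cA_2$ which takes facets onto facets and fixes $\cF_1\cup\cF_2$ pointwise.}

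\begin{proof}
Suppose first that one of the two facets is a chamber $\cC$, and write $\cA_i=A_i^{\Gamma}$. By Proposition 2.1, some $g\in G(K)$ takes $A_1$ to $A_2$ and fixes $\cF_1\cup\cF_2$ pointwise. It takes the affine span of $\cC$ in $A_1$ to the affine span of $\cC$ in $A_2$. So $g\cA_1=\cA_2$ by $(*)$, and $g$ takes each facet $F\cap\cA_1$ onto the facet $gF\cap\cA_2$.

In general, choose a chamber $\cC_i\subset\cA_i$ having $\cF_i$ as a face, and an apartment $\cA$ containing $\cC_1$ and $\cC_2$. The first case gives a map $\cA_1\to\cA$ fixing $\cC_1\cup\cF_2$ and a map $\cA\to\cA_2$ fixing $\cF_1\cup\cC_2$. Take their composite.
\end{proof}

\head{Proposition 3.4.} {\em Each panel $\cF$ of $\cB$ is a face of three or more chambers.}

\begin{proof}
In an apartment containing $\cF$, let $\cC_1$ and $\cC_2$ be the two chambers with face $\cF$. Pick $x\in\cC_1$ and $z\in\cC_2$. Since $z\notin\overline{\cC_1}$, Proposition 2.2(ii) gives a $k$-apartment $A$ which contains $x$ but not $z$. By $(*)$, $A^{\Gamma}$ is an apartment of $\cB$. It contains $\cC_1$ and $\cF$ but not $\cC_2$, so its other chamber with face $\cF$ is a third one.
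\end{proof}

\head{Proposition 3.5.} {\em Each apartment $\cA$ of $\cB$, with its facets, is the Coxeter complex of an affine reflection group. In particular, the facets of $\cB$ are polysimplices.}

\begin{proof}
Let $\cH$ be the family of hyperplanes of $\cA$ described in 3.1. Its members are the affine spans of the panels of $\cA$. Let $\cF$ be such a panel, let $\cC_1,\cC_2$ be the chambers of $\cA$ with face $\cF$, and let $\cC_3$ be a third chamber with face $\cF$. For $i=1,2$, choose an apartment $\cA_i$ containing $\cC_i$ and $\cC_3$. Proposition 3.3 gives facet-preserving isometries $\cA\to\cA_1\to\cA_2\to\cA$ which fix $\cC_1$, $\cC_3$ and $\cC_2$ pointwise, in this order. All three fix $\cF$ pointwise, so their effect on the adjacent chambers is
$$(\cC_1,\cC_2)\mapsto(\cC_1,\cC_3)\mapsto(\cC_2,\cC_3)\mapsto(\cC_2,\cC_1).$$
The composite is thus the orthogonal reflection of $\cA$ in the span of $\cF$, and this reflection permutes the facets.

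Hence $\cH$ is stable under the group $W$ generated by the reflections in its members. This group acts properly, as it permutes the vertices, which form a closed discrete set spanning $\cA$. The chambers are bounded. In this situation, $W$ is an affine Coxeter group acting simply transitively on the chambers, the cells of $\cH$ form its Coxeter complex, and they are products of open simplices [Bou, Ch.\,V, \S3].
\end{proof}

We can now prove the descent theorem.

\head{Theorem 3.6.} {\em Under the hypotheses {\rm1.1}, $\cB=\cB(G'/K)^{\Gamma}$ is a thick affine building of dimension $r$, on which $G(k)$ acts by polysimplicial isometries. The map $S\mapsto\cA_S=\cB(Z'(S)/K)^{\Gamma}$ is a $G(k)$-equivariant bijection from the maximal $k$-split tori of $G$ onto the apartments, and $\cA_S$ is an affine space under $V(S')$. The map $F\mapsto F\cap\cB$ is a bijection from the $k$-facets onto the facets of $\cB$, and from the $k$-chambers onto the chambers of $\cB$.}

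\begin{proof}
By Propositions 3.2 and 3.5, $\cB$ is a polysimplicial complex. The axioms (B1), (B2), (B3) and (B4) are Propositions 3.4, 3.5, 3.2 and 3.3 respectively. Every facet is a face of a chamber, so the chambers are the maximal facets, and by 3.1 they correspond to the $k$-chambers. The description of the apartments is Proposition 2.3 together with 1.5. Finally, an element $g\in G(k)$ is an isometry of $X$ which permutes the facets and commutes with $\Gamma$. So it preserves $\cB$, permutes its facets, and takes $\cA_S$ to $\cA_{gSg^{-1}}$.
\end{proof}

It follows that the stabilizer of $\cA_S$ in $G(k)$ is $N(k)$, where $N$ is the normalizer of $S$. The enlarged building over $K$ is the product of $X$ with a vector space on which $\Gamma$ acts linearly, so its fixed set is the product of $\cB$ with a vector space.

The isometries in Proposition 3.3 came from $G(K)$. Although the theorem does not require it, we end by showing that they are induced by $G(k)$. This recovers [P1, Prop.\,3.10].

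\head{Proposition 3.7.} {\em An isometry $\varphi:\cA\to\cA_1$ between apartments of $\cB$ which fixes a common chamber $\cC$ pointwise is induced by an element of $G(k)$. Consequently, the maps in {\rm(B4)} can be taken in $G(k)$, and $G(k)$ is transitive on the pairs formed by an apartment and one of its chambers.}

\begin{proof}
We may assume that $r>0$. Write $\cA=\cA_S$. Call $v\in V(S')$ regular if no root of $G$ relative to $S$ vanishes on it. For such $v$, let $U_v$ be the unipotent group generated by the root groups of the roots $a$ with $a(v)>0$.

We claim that, given $u\in U_v(k)$ and $x\in\cA$, the element $u$ fixes $x+tv$ for all large $t$. Choose $\lambda_t\in{\rm X}_*(S')$ such that $tv-\omega(\pi)\lambda_t$ is bounded, and put $s_t=\lambda_t(\pi)$. The points $s_t(x+tv)$ form a bounded set $\Omega\subset\cA$. As $t\to+\infty$, we have $\langle a,\lambda_t\rangle\to+\infty$ whenever $a(v)>0$, so $s_tus_t^{-1}\to1$. Hence $s_tus_t^{-1}$ eventually lies in the open subgroup $\sG_{\Omega}(\cO)$ of $G(K)$, which proves the claim.

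By 1.2(iii) there is an $h\in G(k)$ with $h\cA=\cA_1$. Then $\psi=h^{-1}\varphi$ is an isometry of $\cA$. Choose a regular $v$ whose image $w$ under the linear part of $\psi$ is also regular. The groups $U_{-v}$ and $U_w$ are conjugate under $N(k)$, so the Bruhat decomposition [Bo, 21.15] gives
$$h=u_1nu_2,\qquad u_1\in U_{-v}(k),\quad n\in N(k),\quad u_2\in U_w(k).$$
Let $x\in\cC$. The rays $x-tv$ and $\varphi(x+tv)$, $t\geqslant0$, together form a local geodesic, because $\varphi$ is the identity near $x$. In a CAT(0) space a local geodesic is a geodesic [BH, II.1.4]. By the claim, for large $t$,
\begin{align*}
2t|v|&=d\big(x-tv,\ \varphi(x+tv)\big)=d\big(u_1^{-1}(x-tv),\ nu_2(\psi(x)+tw)\big)\\
&=d\big(x-tv,\ n\psi(x+tv)\big).
\end{align*}
As $n\psi$ is an affine map of the Euclidean space $\cA$ to itself, the square of the last term is a polynomial in $t$. It equals $4t^2|v|^2$ for large $t$, so it vanishes at $t=0$. Thus $n\psi$ fixes every $x\in\cC$, and is the identity of $\cA$. Therefore $\varphi=h\psi$ is induced by $hn^{-1}$.

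The maps in Proposition 3.3 and the reflections in Proposition 3.5 are composites of such isometries $\varphi$, so they too are induced by $G(k)$. The last assertion follows, since $W$ is transitive on the chambers of $\cA$ and $G(k)$ is transitive on the apartments.
\end{proof}

\bigskip
\centerline{\bf References}
\medskip
{\parindent=0pt\parskip=3pt

[Bo] A.\,Borel, {\it Linear algebraic groups}, 2nd ed. Springer (1991).

[BLR] S.\,Bosch, W.\,L\"utkebohmert and M.\,Raynaud, {\it N\'eron models}. Springer (1990).

[Bou] N.\,Bourbaki, {\it Groupes et alg\`ebres de Lie}, Ch.\,IV--VI. Hermann (1968).

[BH] M.\,Bridson and A.\,Haefliger, {\it Metric spaces of non-positive curvature}. Springer (1999).

[BrT1] F.\,Bruhat and J.\,Tits, {\it Groupes r\'eductifs sur un corps local, I}. Publ.\,Math.\,IHES {\bf 41} (1972).

[BrT2] F.\,Bruhat and J.\,Tits, {\it Groupes r\'eductifs sur un corps local, II}. Publ.\,Math.\,IHES {\bf 60} (1984).

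[C] B.\,Conrad, {\it Reductive group schemes}. Panoramas et Synth\`eses {\bf 42--43}, Soc.\,Math.\,France (2014).

[CGP] B.\,Conrad, O.\,Gabber and G.\,Prasad, {\it Pseudo-reductive groups}, 2nd ed. Cambridge U.\,Press (2015).

[SGA3] M.\,Demazure and A.\,Grothendieck, {\it Sch\'emas en groupes, II}. Lecture Notes in Math.\,{\bf 152}, Springer (1970).

[KP] T.\,Kaletha and G.\,Prasad, {\it Bruhat-Tits theory: a new approach}. Cambridge U.\,Press (2023).

[MPW] B.\,M\"uhlherr, H.\,Petersson and R.\,Weiss, {\it Descent in buildings}. Princeton U.\,Press (2015).

[P1] G.\,Prasad, {\it A new approach to unramified descent in Bruhat-Tits theory}. Amer.\,J.\,Math.\,{\bf 142} (2020). Cited by the numbering of the preprint arXiv:1611.07430.

[P2] G.\,Prasad, {\it Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat-Tits theory}. Amer.\,J.\,Math.\,{\bf 142} (2020). Cited by the numbering of the preprint arXiv:1705.02906.

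[Rou] G.\,Rousseau, {\it Immeubles des groupes r\'eductifs sur les corps locaux}. Th\`ese, Orsay (1977).

[T] J.\,Tits, {\it Buildings of spherical type and finite {\rm BN}-pairs}. Lecture Notes in Math.\,{\bf 386}, Springer (1974).
\par}

\end{document}
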